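# Long-range chiral spin order of interacting bosons in double-valley bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-component bosons in a band with two time-reversed minima can occupy the same valley or opposite valleys at equal mean-field energy. Li, Natu, Paramekanti and Das Sarma predicted from second-order perturbation theory that quantum fluctuations choose opposite valleys. We prove that at large filling the full quantum Hamiltonian has this chiral spin order in the thermodynamic limit, in every dimension $d\ge2$, at zero and at positive temperature. The result covers generic finite-range double-valley bands and every finite-range miscible interaction that couples the species, at any ratio of mean-field energy to bandwidth. We also find a manifestly positive formula for the Bogoliubov free-energy splitting, valid to all orders in the couplings and at all temperatures. In the second band of the spin-dependent hexagonal lattice, spontaneous spin loop currents follow throughout the miscible range $0<|V|<U/3$.

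---

Bands with two degenerate minima are available to ultracold bosons in shaken lattices and in excited orbitals [1–3]. A repulsive condensate in such a band settles in one valley and breaks time-reversal symmetry (TRS). With two spin components, mean-field theory does not decide whether they share a valley. The choice is left to fluctuations, an instance of order by disorder [4].

Li, Natu, Paramekanti and Das Sarma [5] compared the two possibilities at zero temperature, within Bogoliubov theory and to second order in the interspecies coupling. They found that TRS favors opposite valleys, the chiral spin state, and checked this by numerical Bogoliubov calculations for one lattice. Wu, Li and Das Sarma [6] later found the same order in one dimension, using harmonic field theory and density-matrix renormalization. A sign-free Monte Carlo method for two-flavor triangular-lattice bosons with interspecies attraction has recently been benchmarked on a small cluster [7]. To our knowledge, the order has not been established for the interacting Hamiltonian in two or three dimensions.

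The established rigorous methods do not apply directly. Proofs of order by disorder based on reflection positivity start from a selection that already occurs in the classical model [8]. Here the classical energy is invariant under complex conjugation of one component alone, so there is no classical selection at any temperature. Quantum Pirogov–Sinai theory [9] and the recent quantum Peierls condition [10] treat perturbations of discrete classical models, whereas each competing state here has two continuous phases and gapless phonons.

We first sum the Bogoliubov splitting to all orders. We then show that it controls the exact equilibrium state, by a contour argument that compares free energies directly.

**Selection of chiral spin order.** Label the sites of a Bravais lattice by $\mathbb Z^d$, with $d\ge2$. Fix spin fractions $r_\uparrow,r_\downarrow>0$ with sum one, and consider

$$
H=\sum_{k,\sigma}\epsilon(k)\,a^\dagger_{k\sigma}a_{k\sigma}
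+\frac1{2\rho}\sum_{x,y,\sigma,\sigma'}g_{\sigma\sigma'}(x-y)\,\delta n_{x\sigma}\,\delta n_{y\sigma'},
\qquad \delta n_{x\sigma}=n_{x\sigma}-\rho r_\sigma. \tag{1}
$$

Up to a constant, this is the grand-canonical Hamiltonian of Ref. [5] with $U=g/\rho$. The parameter $\rho$ is the mean-field filling, and $g$ sets the mean-field energy per particle. We assume the following.

- **(H1)** The band $\epsilon\ge0$ is an even trigonometric polynomial. It vanishes only at $\pm K$, where its Hessian is positive definite, and $4K$ is not a reciprocal lattice vector.
- **(H2)** The coupling $g_{\sigma\sigma'}(x)=g_{\sigma'\sigma}(-x)$ is real and has finite range. It is miscible, meaning that the $2\times2$ Fourier transform $\hat g(q)$ is positive definite for all $q$.
- **(H3)** The interspecies coupling $g_{\uparrow\downarrow}$ is not identically zero.

We number the axes so that $4K_1\notin2\pi\mathbb Z$, and write $\hat e$ for the first unit vector. The mean-field minima are $a_{x\sigma}=\sqrt\rho\,\varphi^{s,\theta}_{x\sigma}$, where

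$$
\varphi^{s,\theta}_{x\sigma}=\sqrt{r_\sigma}\,e^{i(s_\sigma K\cdot x+\theta_\sigma)},\qquad s_\sigma=\pm1. \tag{2}
$$

The choices $s=(+-),(-+)$ are chiral spin states, and $s=(++),(--)$ are chiral charge states. Let $f_{\rm s}(T)$ and $f_{\rm c}(T)$ be their Bogoliubov free energies per site. Define $\epsilon_\pm=\epsilon(K\pm q)$, $G_{\sigma\sigma'}=\sqrt{r_\sigma r_{\sigma'}}\,\hat g_{\sigma\sigma'}(q)$, and

$$
\chi=\frac1{\epsilon_+-i\nu}+\frac1{\epsilon_-+i\nu},\qquad
D_{\rm s}=1+G_{\uparrow\uparrow}\chi+G_{\downarrow\downarrow}\bar\chi+|\chi|^2\det G.
$$

**Theorem 1.** *Under (H1)–(H3), for every $T\ge0$,*

$$
\Delta(T)\equiv f_{\rm c}-f_{\rm s}
=\frac T4\sum_{\nu\in2\pi T\mathbb Z}\int\!\frac{d^dq}{(2\pi)^d}\,
\ln\!\left[1+\frac{4|G_{\uparrow\downarrow}|^2(\operatorname{Im}\chi)^2}{|D_{\rm s}|^2}\right]>0. \tag{3}
$$

*At $T=0$, replace $T\sum_\nu$ by $\int d\nu/2\pi$. The function $\Delta$ is finite and continuous.*

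The proof is in Methods. Formally expanding Eq. (3) to lowest order in $G$ at $T=0$ gives

$$
\int\!\frac{d^dq}{(2\pi)^d}\,|G_{\uparrow\downarrow}|^2\left[\frac1{4\epsilon_+}+\frac1{4\epsilon_-}-\frac1{\epsilon_++\epsilon_-}\right],
$$

which is the bare second-order result of Ref. [5]. The classical term $\nu=0$ in Eq. (3) vanishes, so the selection is a quantum effect at every temperature.

To state the many-body result, introduce the normalized bond currents

$$
j_{x\sigma}=\frac{a^\dagger_{x\sigma}a_{x+\hat e,\sigma}-{\rm h.c.}}{2i\rho r_\sigma\sin K_1}.
$$

They equal $s_\sigma$ on the states (2). Tile a cube $\Lambda$ of even side by dimers $(x,x+\hat e)$, and let $J_\sigma$ be the average of $j_{x\sigma}$ over the dimers. The chiral spin and chiral charge order parameters are

$$
M_{\rm s}=\tfrac12(J_\uparrow-J_\downarrow),\qquad M_{\rm c}=\tfrac12(J_\uparrow+J_\downarrow).
$$

Let $H_\Lambda$ be the Hamiltonian in $\Lambda$ with the Neumann-type walls defined in Methods. These walls preserve TRS and the mean-field degeneracy.

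**Theorem 2.** *Assume (H1)–(H3), and fix $\delta>0$ and $0<T_1<\infty$. For every sufficiently large $\rho$ there is an even integer $L$ with the following property. In every cube $\Lambda$ whose side is a multiple of $L$, and at every $0\le T\le T_1$, the Gibbs state of $H_\Lambda$ satisfies*

$$
\langle|M_{\rm s}|\rangle\ge1-\delta,\qquad\langle M_{\rm c}^2\rangle\le\delta. \tag{4}
$$

*At $T=0$ this holds for every ground state.*

The threshold for $\rho$ does not depend on $\Lambda$. Equation (4) is therefore long-range order in the thermodynamic limit at a fixed, finite filling. The symmetry breaking also appears in the momentum distribution, which spin-resolved time of flight measures.

**Corollary.** *Under the same assumptions, take $\rho$ sufficiently large. Impose periodic boundary conditions and add the field $-\frac\lambda2\sum_x(j_{x\uparrow}-j_{x\downarrow})$, with any $0<\lambda\le1$. In equilibrium at $T\le T_1$, on all sufficiently large cubes with side a multiple of $L$, at least a fraction $1-\delta$ of the $\uparrow$ atoms have momenta within $\delta$ of $K$. The same holds for the $\downarrow$ atoms and $-K$.*

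Since $\rho$ does not depend on $\lambda$, the valley polarization survives as $\lambda\downarrow0$. Reversing the field reverses it. Theorem 2 and the Corollary are proved in the Supplementary Information.

**Spin currents in the hexagonal lattice.** In the second-band model of Ref. [5], each spin hops on its own triangular sublattice with amplitude $t_{\rm eff}>0$. There is an on-site repulsion $U$ and a coupling $V$ to the three neighbors of opposite spin. In lattice coordinates,

$$
\epsilon(k)=t_{\rm eff}\left|1+e^{ik_1}+e^{i(k_1+k_2)}\right|^2,\qquad K=\left(\tfrac{2\pi}3,\tfrac{2\pi}3\right),
$$

so (H1) holds. Also $\hat g_{\sigma\sigma}=\rho U$ and $\max_q|\hat g_{\uparrow\downarrow}|=3\rho|V|$. Hence (H2) and (H3) reduce to

$$
0<|V|<U/3.
$$

For any fixed $\rho U/t_{\rm eff}$ and any fixed $V/U$ in this range, the model has spontaneous staggered spin loop currents at large filling. The range extends to the mean-field demixing threshold $V=U/3$, and it includes attractive $V$.

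The Corollary also shows that a continuous Berry curvature $\Omega(k)$, averaged over the atoms of each spin, is arbitrarily close to $\Omega(\pm K)$. Within the semiclassical anomalous-velocity formula [11], this gives the spontaneous spin Hall response proposed in Ref. [5].

**Discussion**

Neither (H3) nor the condition on $4K$ can simply be dropped. Decoupled species have $\langle M_{\rm s}^2\rangle=\langle M_{\rm c}^2\rangle$ in the Gibbs state. If $4K$ is a reciprocal vector, the band may have period $2K$, and then Eq. (3) vanishes identically.

Large filling is essential to our proof. We obtain no useful numerical threshold, and the unit-filling phase diagram of Ref. [5] is not covered. We prove chiral order and valley polarization, but not off-diagonal long-range order or a transport theorem. The proof requires no long-range phase coherence, which is why it applies in two dimensions at $T>0$.

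**Methods**

**Bogoliubov free energy to all orders.** Expand Eq. (1) about a state (2), in the frame that follows its phases. With $X_{q\sigma}=b_{q\sigma}+b^\dagger_{-q\sigma}$, the quadratic Hamiltonian is

$$
\sum_{q,\sigma}\epsilon(s_\sigma K+q)\,b^\dagger_{q\sigma}b_{q\sigma}
+\tfrac12\sum_{q,\sigma,\sigma'}G_{\sigma\sigma'}X^\dagger_{q\sigma}X_{q\sigma'}.
$$

Its frequencies $\xi_{1,2}(q)$ are bounded, and they are positive when $\epsilon_\pm>0$. Its free energy is

$$
f=\int\!\frac{d^dq}{(2\pi)^d}\Big[\sum_j\psi_T(\xi_j(q))-\epsilon(q)\Big],\qquad
\psi_T(\xi)=T\ln\Big(2\sinh\frac\xi{2T}\Big),\quad\psi_0(\xi)=\frac\xi2. \tag{5}
$$

Let $E(q)={\rm diag}_\sigma\,\epsilon(s_\sigma K+q)$. The equations of motion give

$$
\prod_j[\xi_j(q)-i\nu][\xi_j(-q)+i\nu]
=\det\begin{pmatrix}E(q)+G-i\nu&G\\G&E(-q)+G+i\nu\end{pmatrix}. \tag{6}
$$

Factor out the determinant at $G=0$. Its modulus is $(\epsilon_+^2+\nu^2)(\epsilon_-^2+\nu^2)$ for both kinds of order. The remaining factor for the charge state is $D_{\rm c}=\det(1+G\chi)$. For the spin state, TRS gives $\det[1+G\,{\rm diag}(\chi,\bar\chi)]=D_{\rm s}$. Such a pairing of two flavors by complex conjugation also underlies spin-reflection positivity [12] and Ref. [7].

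Write $D_{\rm c}=P_0+\chi P_1$ and $D_{\rm s}=P_0+\bar\chi P_1$, with $P_0=1+G_{\uparrow\uparrow}\chi$ and $P_1=G_{\downarrow\downarrow}+\chi\det G$. Since $\operatorname{Im}(\bar P_0P_1)=-|G_{\uparrow\downarrow}|^2\operatorname{Im}\chi$,

$$
|D_{\rm c}|^2-|D_{\rm s}|^2=-4\operatorname{Im}\chi\,\operatorname{Im}(\bar P_0P_1)
=4|G_{\uparrow\downarrow}|^2(\operatorname{Im}\chi)^2. \tag{7}
$$

Combining Eqs. (5)–(7) with

$$
\psi_T(\xi)-\psi_T(\xi')=\frac T2\sum_\nu\ln\frac{\xi^2+\nu^2}{\xi'^2+\nu^2}
$$

gives the formula in Eq. (3).

At $\nu=0$, both $D_{\rm s}$ and $D_{\rm c}$ are at least one. Equation (6) then gives, for bounded $T$,

$$
|\psi_T(\xi_j)|\le C(1+|\ln\epsilon_+|+|\ln\epsilon_-|). \tag{8}
$$

This integrable bound proves finiteness and continuity.

For strict positivity, note that $\operatorname{Im}\chi\ne0$ whenever $\nu\ne0$ and $\epsilon_+\ne\epsilon_-$. At $q=2K$ we have $\epsilon_-=0<\epsilon(3K)=\epsilon_+$. Thus $\epsilon_+-\epsilon_-$ and $G_{\uparrow\downarrow}$ are nonzero trigonometric polynomials, and both are nonzero almost everywhere. This proves Theorem 1. ∎

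**Local form of the Hamiltonian.** We use two factorization theorems. A nonnegative trigonometric polynomial with positive definite Hessian at each zero is a finite sum of squared moduli of trigonometric polynomials [13]. A strictly positive matrix trigonometric polynomial is a finite sum of Hermitian squares [14].

In each cube of side 3, take the one-particle projector orthogonal to the two waves $e^{\pm iK\cdot x}$. The sum of these projectors has an even symbol $\epsilon_0\ge0$ that vanishes at $\pm K$. For small $c>0$, apply the two theorems to $\epsilon-c\epsilon_0$ and $\hat g-c$.

This writes $H$ as the sum of all translates of finitely many local squares $\mathcal A^\dagger\mathcal A$ and $\mathcal B^2$. Each $\mathcal A$ is linear in the annihilation operators of one spin, and each $\mathcal B$ is linear in $\delta n/\sqrt\rho$. The squares include positive multiples of the projectors and of $\delta n_{x\sigma}^2/\rho$. Splitting coefficients into real and imaginary parts makes them real, because $\epsilon$ is even and the densities commute.

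Fix an odd $R\ge3$ such that each square fits in a cube of side $R$. Call the cube $W_x$ of side $R$ centered at $x$ a *window*. Share each square equally among the windows containing it. This gives $H=\sum_xh_x$, with $h_x\ge0$ real and supported in $W_x$. For any region $X$, define

$$
H_X=\sum_{W_x\subset X}h_x.
$$

For each spin, the kinetic part of $h_x$ has kernel exactly ${\rm span}\{e^{\pm iK\cdot y}\}$. Indeed, the projectors enforce this on each small cube, and the two waves are linearly independent on the overlap of adjacent cubes.

---

# Supplementary Information

## S-1. Coherent states and a local energy bound

Fix a small $\eta>0$ with $1/\eta$ an integer. Set

$$
w=\lceil\ln\rho\rceil,\qquad\ell=w^3,\qquad
L=\text{the least multiple of }2\ell\text{ above }\eta^{1-1/(2d)}\rho.
$$

Tile $\Lambda$ by *blocks* $B$ of side $L$, and tile each block by *cells* $Q$ of side $\ell$.

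Constants $C,c>0$ depend only on $\epsilon$, $g$, $r_\sigma$ and $T_1$, while $C_\eta$ may also depend on $\eta$. The symbol $o(\cdot)$ refers to $\rho\to\infty$ at fixed $\eta$, uniformly in $T\le T_1$ and $\Lambda$. Lattice distances use the maximum norm. In sums over sites, a site too close to the wall is assigned the nearest window inside $\Lambda$.

All states $\omega$ have finite energy. With $S$ the von Neumann entropy, write

$$
F_X(\omega)=\omega(H_X)-TS(\omega_X),\qquad F=F_\Lambda,\qquad F_0=\min F.
$$

By construction,

$$
\frac c\rho\sum_{y\in W_x,\sigma}\delta n_{y\sigma}^2\le h_x\le C\rho+\frac C\rho\sum_{y\in W_x,\sigma}n_{y\sigma}^2. \tag{S1}
$$

The Gibbs variational principle for the one-site Hamiltonian $\sum_\sigma n_{y\sigma}/\rho$ then gives

$$
TS(\omega_y)\le C\ln\rho+C\omega(h_x)/\rho\qquad(y\in W_x). \tag{S2}
$$

**Classical rigidity.** Replacing $a$ by $\sqrt\rho\,z$ in each $\mathcal A$ and $\mathcal B$ turns $h_x$ into $\rho e_x(z)$, where $e_x$ is independent of $\rho$. Let $\mathcal M$ be the union of the four tori (2), and let ${\rm dist}_X$ be the Euclidean distance from $z$ to $\mathcal M$ on $X$. Then

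$$
c\,({\rm dist}_{W_x}^2+{\rm dist}_{W_x}^4)\le e_x\le C\,({\rm dist}_{W_x}^2+{\rm dist}_{W_x}^4). \tag{S3}
$$

To see this, note that a zero of $e_x$ has $z_{y\sigma}=Ae^{iK\cdot y}+A'e^{-iK\cdot y}$ and $|z_{y\sigma}|^2=r_\sigma$. Because $4K_1\notin2\pi\mathbb Z$, the functions $1,e^{\pm2iK\cdot y}$ are independent on three consecutive sites. Hence $AA'=0$. The linearized argument shows that the only null directions of the Hessian are the two phases. Compactness and quartic growth give Eq. (S3).

The closest points of $\mathcal M$ for adjacent windows differ by at most $C(\sqrt{e_x}+\sqrt{e_{x'}})$ on their overlap, and hence at every site. Chaining along paths gives

$$
{\rm dist}_Q^2\le\ell^C\sum_{W_x\subset Q}e_x. \tag{S4}
$$

The same argument applies to the linear span of the two waves. It gives $N_\perp\le\ell^C\mathcal K$, where $\mathcal K$ is the kinetic part of $H_Q$ and $N_\perp$ counts the particles outside its four zero modes.

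Fix a small $e_*>0$. Call $x$ a *defect* if $e_x\ge e_*$. Otherwise its *type* is the label $s$ of the nearest torus. For small $e_*$, neighboring sites that are not defects have the same type. Put $\tau_x=1$ for type $(+-)$, $\tau_x=-1$ for type $(-+)$, and $\tau_x=0$ otherwise. For every bond $(y,y+\hat e)$ in $W_x$, Eq. (S3) implies

$$
\left|\tfrac12(j_{y\uparrow}-j_{y\downarrow})(z)-\tau_x\right|\le C\sqrt{e_x},\qquad|j_{y\sigma}(z)|\le1+C\sqrt{e_x}. \tag{S5}
$$

**Coherent-state measurement.** Let $|z\rangle$ be the coherent state of amplitude $\sqrt\rho\,z$. Normal ordering gives

$$
\rho e_x(z)\le\langle z|h_x|z\rangle\le2\rho e_x(z)+C. \tag{S6}
$$

We write $\mathbb E$ for the average over the Husimi distribution of $\omega$, that is, over the outcome $z$ of a coherent-state measurement.

Measuring some modes and re-preparing the observed coherent state is the same channel as displacing those modes by independent standard complex Gaussians $\zeta$. This shifts $\mathcal A$ by $O(|\zeta|)$ and shifts $\delta n_y$ by $\bar\zeta_ya_y+\zeta_ya_y^\dagger+|\zeta_y|^2$. By Eq. (S1), the output $\omega'$ obeys the first bound below. The second follows by measuring all modes and using Eq. (S6):

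$$
\omega'(h_x)\le C[\omega(h_x)+1],\qquad\rho\,\mathbb Ee_x\le C[\omega(h_x)+1]. \tag{S7}
$$

For $O=\sum_io_in_i$ in any orthonormal modes, with $\sum_io_i=0$, anti-normal ordering gives

$$
\mathbb EO(z)=\omega(O),\qquad\mathbb EO(z)^2=\omega(O^2)+\sum_io_i^2[\omega(n_i)+1]. \tag{S8}
$$

**Lemma 1.** *For every union $Z$ of blocks and every state $\omega$,*

$$
\sum_{x\in Z}\omega(h_x)\le C[F(\omega)-F_0]+C|Z|\ln\rho.
$$

*Proof.* We use hole filling [15]. Let $Z$ contain $n$ blocks, let $Z_t$ be its $t$-neighborhood, and let $A_t$ be the energy of the windows meeting $Z_t$.

Replace the state on $Z_t$ by a coherent state (2). Each interior window now costs at most $C$. By Eq. (S1), each window crossing the boundary costs at most $C[\rho+\omega(h_x)]$. Subadditivity and Eq. (S2) bound $T$ times the entropy loss by $A_t/2+C|Z_t|\ln\rho$. The new free energy is at least $F_0$, so for $t\ge R$,

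$$
\tfrac12A_t\le F(\omega)-F_0+C(A_t-A_{t-R})+Cn\left[\rho(L+t)^{d-1}+(L+t)^d\ln\rho\right].
$$

This bounds $A_{t-R}$ by $(1-1/2C)A_t$ plus the remaining terms. Iterate over $t=R,2R,\dots$, using that $A_t$ is bounded. Since $\rho/L\le\ln\rho$ for large $\rho$, the claim follows. ∎

## S-2. Free energy of a cell

Let $N_{\rm ch}(Q)$ count the windows in $Q$ of type $(++)$ or $(--)$. We call $\varphi^{(+-),0}$ the *reference* wave.

**Lemma 2.** *(a) Every state satisfies*

$$
F_Q(\omega)\ge f_{\rm s}|Q|+\Delta\,\mathbb EN_{\rm ch}(Q)-o(|Q|).
$$

*(b) Let $X$ be a union of cells, and put the sites surrounding $X$ in the reference coherent state. There is a state on $X$ for which the energy of all windows meeting $X$, minus $TS$, is at most $[f_{\rm s}+o(1)]|X|$.*

*Proof. Harmonic approximation.* For $\varphi\in\mathcal M$, put $b=a-\sqrt\rho\,\varphi$ and $N_\varphi=\sum_Qb^\dagger b$. Then $\mathcal A(a)=\mathcal A(b)$ and

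$$
\delta n/\sqrt\rho=\bar\varphi b+\varphi b^\dagger+b^\dagger b/\sqrt\rho.
$$

Dropping the last term defines a quadratic Hamiltonian $H^\varphi$. By Cauchy–Schwarz,

$$
\pm(H_Q-H^\varphi)\le C\rho^{-1/2}(N_\varphi^2+|Q|). \tag{S9}
$$

Let $N_\partial$ be the part of $N_\varphi$ within distance $R$ of the cell boundary. Fix $p>0$ and $C'\ge0$, and set $\mu=\ell^{-p}$. We claim that the minimal free energy of

$$
H^\varphi+\mu N_\varphi+C'N_\partial \tag{S10}
$$

is $[f_\varphi+o(1)]|Q|$, where $f_\varphi$ is $f_{\rm s}$ or $f_{\rm c}$ according to the type of $\varphi$.

Compare it with the periodic Bogoliubov Hamiltonian plus $\mu N_\varphi$, in the frame following $\varphi$. The two positive quadratic forms agree on a phase-space subspace of codimension $O(\ell^{d-1})$. Their inverse frequencies are the positive eigenvalues of $i$ times the symplectic form, taken relative to the energy form. By min–max, their frequency counting functions differ by $O(\ell^{d-1})$.

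All frequencies lie in $[\mu,C]$, where $\psi_T$ has total variation $O(\ln\ell)$. The ordering constants differ by $O(\ell^{d-1})$. The free energies therefore differ by $O(\ell^{d-1}\ln\ell)$.

The periodic free energy per site is a Riemann sum for Eq. (5), with $\epsilon$ replaced by $\epsilon+\mu$. It converges by Eq. (8), since the grid points nearest each singularity contribute only $O(\ell^{-d}\ln\ell)$. This proves the claim.

*Upper bound.* In each cell, take the Gibbs state of Eq. (S10) for the reference wave. It is Gaussian with $\langle N_\varphi\rangle\le C|Q|/\mu$, so $\langle N_\varphi^2\rangle\le\ell^C$ and the error (S9) is negligible. A window crossing a cell boundary obeys $h_x\le C(1+N_W+N_W^2/\rho)$, where $N_W=\sum_{W_x}b^\dagger b$. For large $C'$, the term $C'N_\partial$ pays for these windows up to $o(|Q|)$ per cell. This proves (b).

*Lower bound.* Let $\Theta$ be the operator defined by $\omega(\Theta)=\Delta\,\mathbb EN_{\rm ch}(Q)$. It satisfies $0\le\Theta\le\Delta|Q|$. It suffices to treat the minimizer $\omega$ of $F_Q(\omega)-\omega(\Theta)$, which is a Gibbs or ground state of $H_Q-\Theta$.

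We first bound a second moment, in the spirit of Ref. [17]. The lowest eigenvalue of $H_Q-\Theta$ is $O(|Q|)$, and Eq. (S1) gives ${\rm Tr}\,e^{-(H_Q-\Theta)/2T_1}\le\rho^{C|Q|}$. Excitation energies above $E$ therefore have probability at most $\rho^{C|Q|}e^{-E/2T_1}$. Hence $\omega(H_Q^2)\le\ell^C$.

Next use the identity

$$
\{\mathcal K,\mathcal B^2\}=2\mathcal B\mathcal K\mathcal B+[\mathcal B,[\mathcal B,\mathcal K]].
$$

The double commutator is a local one-body operator with coefficients $O(1/\rho)$. Thus $\mathcal K^2\le H_Q^2+CN_Q/\rho$, where $N_Q$ is the particle number. Since $N_\perp$ commutes with $\mathcal K$,

$$
\omega(N_\perp^2)\le\ell^C. \tag{S11}
$$

Now measure and re-prepare only the four zero modes. This is a form of the c-number substitution [16]. The outcome $z^0$ is distributed as the projection of $z$ onto those modes. Call the resulting state $\omega_{z^0}$.

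The associated Gaussian displacement has total variance four and leaves $\mathcal K$ unchanged. Terms odd in $\zeta$ average to zero, and $\omega(n_{y\sigma})\le C\rho$, so the mean energy changes by $O(1)$. Subadditivity and the Holevo bound give $S(\omega)\le\mathbb ES(\omega_{z^0})+3S_0$, where $S_0=O(\ln\rho)$ is the entropy of the four modes. Therefore

$$
F_Q(\omega)\ge\mathbb EF_Q(\omega_{z^0})-o(|Q|).
$$

Let $\varphi\in\mathcal M$ be closest to $z^0$, and put $n_0=\rho\|z^0-\varphi\|^2$. Equations (S4) and (S7) give

$$
\mathbb En_0\le\rho\,\mathbb E\,{\rm dist}_Q^2\le\ell^C.
$$

In the state $\omega_{z^0}$, the number $N_\varphi$ is $N_\perp$ plus a Poisson variable of mean $n_0$. We can therefore fix $p$ so that $\mu\,\mathbb E\omega_{z^0}(N_\varphi)\le1$.

On the event $n_0\le\rho^{1/8}$, use Eq. (S9) and the free energy of Eq. (S10) with $C'=0$. By Eq. (S11), the mean error from Eq. (S9) is $o(1)$. The complementary event has probability at most $\ell^C\rho^{-1/8}$, and on it we use $F_Q\ge-C|Q|\ln\rho$, which follows from Eq. (S2). We obtain

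$$
F_Q(\omega)\ge|Q|\left[f_{\rm s}+\Delta\,\mathbb P(\varphi\text{ has charge type})-o(1)\right].
$$

Finally, ${\rm dist}_Q\le\rho^{-1/4}$ with probability $1-o(1)$, and then all windows in $Q$ have the type of $\varphi$. This proves (a). ∎

## S-3. Free-energy cost of a contour

**Labels and contours.** Let $M_B$ be the average of $(j_\uparrow-j_\downarrow)/2$ over the dimers of block $B$. All $M_B$ are diagonal in the occupation basis $\{\alpha\}$ of the dimer modes $(a_x\pm ia_{x+\hat e})/\sqrt2$.

Given $\alpha$, clip $M_B$ to $[-1,1]$. Round the result randomly to one of the two nearest points of $\eta\mathbb Z$, with probabilities that preserve its mean. Do this independently for each block, and call the outcome the *label* $u_B$.

Two blocks *touch* if they are at distance at most one on the block lattice. Let $\widehat B$ be the union of the blocks touching $B$, including $B$ itself. Put $k_d=2\cdot3^d$. Call $B$ *correct with sign* $v=\pm1$ if $vu_{B'}\ge1-2k_d\eta$ for all $B'\subset\widehat B$. Touching correct blocks have the same sign.

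A *contour* $\gamma$ is a maximal set of incorrect blocks connected by touching, together with the labels of all blocks within block distance two. These labels determine whether $\gamma$ occurs. Write $|\gamma|$ for its number of incorrect blocks, and $p_\gamma(\alpha)$ for the probability that it occurs.

We need one topological fact [18]. In a box, let a set be connected by touching, and take any nearest-neighbor component of its complement. Then the part of this component that touches the set is connected.

Consequently, each component of the complement of $\gamma$ has a single sign on the blocks touching $\gamma$. Extend this sign over the component and call it $v_\gamma$. Every block at distance two from $\gamma$ then obeys $v_\gamma u_B\ge1-2k_d\eta$.

**Lemma 3.** *There is $c_0>0$ such that, for sufficiently small $\eta$ and then sufficiently large $\rho$, every state supported on $\{\alpha:p_\gamma(\alpha)>0\}$ satisfies*

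$$
F(\omega)-F_0\ge c_0L^d|\gamma|.
$$

*Proof.* Put $n=|\gamma|$. Let $\Gamma$ and $Z$ be the unions of blocks within block distance one and two of $\gamma$, respectively. We may assume $F(\omega)-F_0\le nL^d$. Lemma 1 and Eq. (S7) then give

$$
\sum_{x\in Z}[\omega(h_x)+\rho\,\mathbb Ee_x]\le CnL^d\ln\rho. \tag{S12}
$$

*Step 1: the labels constrain the classical field.* Let $\bar\tau_B$ be the average of $\tau_x$ over $B$. For $B\subset Z$,

$$
\mathbb E|\bar\tau_B-u_B|\le\eta+\varepsilon_B,\qquad\varepsilon_B\ge0,\qquad\sum_{B\subset Z}\varepsilon_B=o(n). \tag{S13}
$$

Indeed, Eqs. (S5) and (S12) give $\sum_B\mathbb E|\bar\tau_B-M_B(z)|=o(n)$. If $|u_B|<1$, then $\omega((M_B-u_B)^2)\le\eta^2$. We then apply Eq. (S8), whose correction term is negligible because $|o_i|\le C/(\rho L^d)$. If $u_B=\pm1$, we use $u_B\mathbb EM_B(z)\ge1-\eta$ and $|\bar\tau_B-u_B|=1-u_B\bar\tau_B$.

*Step 2: the contour carries excess free energy.* Let $X_t$ be the $t$-neighborhood of $\Gamma$ in $\Lambda$, for $t\in\{2\ell,3\ell,\dots,L/2\}$. Each $X_t$ is a union of cells. Let $N_{\rm ch}$ and $N_{\rm def}$ count the charge-type sites and the defects in $\Gamma$.

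Positivity of $h_x$, subadditivity and Lemma 2(a) give

$$
F_{X_t}\ge f_{\rm s}|X_t|+\Delta\,\mathbb EN_{\rm ch}-o(nL^d).
$$

Also, $F_{X_t}$ equals $\frac12\omega(H_{X_t})$ plus half the same functional at temperature $2T$. Lemma 2(a) applies there because $T_1$ was arbitrary. With Eq. (S7), this gives

$$
F_{X_t}\ge c\rho\,\mathbb EN_{\rm def}-C|X_t|.
$$

Combine the two bounds with weights $1-\kappa$ and $\kappa\le\frac12$. Writing $\Delta_0=\min_{T\le T_1}\Delta(T)>0$, we get

$$
F_{X_t}\ge f_{\rm s}|X_t|+\mathbb E\left[\tfrac12\Delta_0N_{\rm ch}+c\kappa\rho N_{\rm def}\right]-[C\kappa+o(1)]nL^d.
$$

By Eq. (S13) and Markov's inequality, on average at least $n/3$ blocks $B\in\gamma$ satisfy $\sum_{B'\subset\widehat B}|\bar\tau_{B'}-u_{B'}|<k_d\eta$. Take such a block. It is incorrect, so for each sign $v$ at least $\eta L^d$ sites of $\widehat B$ have $\tau_x\ne v$.

One of four classes occupies at least a quarter of $\widehat B$: charge-type sites, defects, sites with $\tau=1$, or sites with $\tau=-1$. In the last two cases, the isoperimetric inequality in the box $\widehat B$ gives that class at least $c\eta^{1-1/d}L^{d-1}$ outer neighbors. All of them are defects.

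The boxes $\widehat B$ have bounded overlap, and $\eta^{1-1/d}\rho/L\ge c\eta^{-1/(2d)}$. Hence

$$
F_{X_t}\ge f_{\rm s}|X_t|+\left[c\min\{\Delta_0,\kappa\eta^{-1/(2d)}\}-C\kappa-o(1)\right]nL^d. \tag{S14}
$$

*Step 3: removing the contour.* We construct a trial state. Measure the shell $X_t\setminus X_{t-\ell}$ in coherent states, with outcome $z$. In each shell cell $Q$, put $s=(v_\gamma,-v_\gamma)$ and choose $\theta_Q\in[0,2\pi)^2$ to minimize $\max_Q|z-\varphi^{s,\theta_Q}|$.

Define the *depth* $D(y)$ as the distance from $y$ to $\Lambda\setminus X_t$. Re-prepare the shell in the coherent state

$$
z'_y=\begin{cases}z_y,&D(y)<R,\\[2pt]
\varphi_y^{s,\,\theta_Q(1-D(y)/w)_+},&D(y)\ge R,\end{cases}\qquad y\in Q.
$$

The measured phases are thus turned to zero over a distance $w$.

Split $\Lambda\setminus X_{t-\ell}$ into $Y^\pm$ according to $v_\gamma$. No window meets both parts. Take the product of the two reduced states, and complex conjugate the one on $Y^-$ in the site-occupation basis. Since every $h_x$ is real, this changes no window energy in $Y^\pm$.

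All shell sites of depth at least $w$ are now in the reference state. Fill $X_{t-\ell}$ with the state of Lemma 2(b).

On each $Y^\pm$, the new state is separable between the shell and the exterior. Concavity of conditional entropy shows that its entropy is at least $S(\omega_{Y^\pm\setminus X_t})$. Subadditivity for $\omega$ therefore gives

$$
F_0\le F(\omega)-F_{X_t}(\omega)+[f_{\rm s}+o(1)]|X_{t-\ell}|+\mathcal G_t. \tag{S15}
$$

Here $\mathcal G_t$ is the new energy of the windows that meet the shell but not $X_{t-\ell}$.

*Step 4: bounding the matching energy.* A window crossing the outer boundary of $X_t$ contains only exterior sites and sites with $z'=z$. By Eq. (S7), it costs at most $C[\omega(h_x)+1]$.

For windows inside the shell we use Eq. (S6), so it suffices to bound $e_x(z')$. Call a cell *quiet* if $\max_Q|z-\varphi^{s,\theta_Q}|\le1/w$. We always have $e_x(z')\le C[1+e_x(z)]$, and $e_x(z')=0$ if all depths in the window are at least $w$. The other windows fall into three groups.

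- Windows within $2w$ of cell walls in two different directions number at most $Cw^2\ell^{d-2}=C\ell^{d-1}/w$ per cell. For these we use the crude bound. Any other shell window meeting two cells has all depths above $w$ and contributes nothing.
- Windows inside one cell that contain a site of depth below $R$ number at most $C\ell^{d-1}$. Each has $e_x(z')\le C/w^2$ if the cell is quiet. Otherwise we use the crude bound.
- The remaining windows number at most $Cw\ell^{d-1}$ per cell. Each has $e_x(z')\le C/w^2$ by Eq. (S3).

The classical cost of a cell is thus at most

$$
C\ell^{d-1}\left(w^{-1}+\mathbf 1[Q\text{ not quiet}]\right)+C\sum_{x\in Q}e_x(z).
$$

By Eq. (S4), a cell with $\sum_Qe_x\le\ell^{-C}$ lies within $1/w$ of a single wave. It can then fail to be quiet only by having the wrong type. Therefore

$$
\mathbf 1[Q\text{ not quiet}]\le\ell^C\sum_{x\in Q}e_x+2\ell^{-d}\sum_{x\in Q}(1-v_\gamma\tau_x).
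$$

There are at least $L/(3\ell)$ choices of $t$. Their shells are disjoint and lie in $Z\setminus\Gamma$. Equation (S13) gives

$$
\sum_{x\in Z\setminus\Gamma}\mathbb E(1-v_\gamma\tau_x)\le[C\eta+o(1)]nL^d.
$$

Average over $t$ and use Eq. (S12). For some $t$,

$$
\mathcal G_t+C|X_t\setminus X_{t-\ell}|
\le\left[\frac{C\rho}L\big(\eta+o(1)\big)+\frac{\ell^C}L\right]nL^d
\le\left[C\eta^{1/(2d)}+o(1)\right]nL^d. \tag{S16}
$$

Equations (S14)–(S16) yield

$$
\frac{F(\omega)-F_0}{nL^d}\ge c\min\{\Delta_0,\kappa\eta^{-1/(2d)}\}-C\kappa-C\eta^{1/(2d)}-o(1).
$$

Choose $\kappa$ small, then $\eta$ small, then $\rho$ large. ∎

## S-4. Proof of long-range order

We convert Lemma 3 into a probability bound using the IMS localization formula [19]. Energy localization was combined with a quantum Peierls argument, in a different form, in Ref. [20].

Let $\omega_0$ minimize $F$, and let $\mathcal N$ be the number of blocks. Regard $p_\gamma$ as a diagonal operator, and set $\pi_\gamma=\omega_0(p_\gamma)$. For each $\gamma$ with $\pi_\gamma>0$, perform the two-outcome measurement with operators $\sqrt{p_\gamma}$ and $\sqrt{1-p_\gamma}$. Lemma 3 applies to the state $\omega_\gamma$ conditioned on the first outcome.

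The unconditioned channel is unital and does not decrease entropy. Conditioning lowers the mean entropy by at most the binary entropy $S_2(\pi_\gamma)$. The second outcome has free energy at least $F_0$. Hence

$$
\pi_\gamma[F(\omega_\gamma)-F_0]\le I_\gamma+TS_2(\pi_\gamma), \tag{S17}
$$

where the mean energy change is

$$
I_\gamma=-\frac12\sum_{\alpha,\beta}(H_\Lambda)_{\alpha\beta}(\omega_0)_{\beta\alpha}
\sum_{p\in\{p_\gamma,\,1-p_\gamma\}}\left(\sqrt{p(\alpha)}-\sqrt{p(\beta)}\right)^2.
$$

Put $P(\alpha)=(\omega_0)_{\alpha\alpha}$. Since $|(\omega_0)_{\beta\alpha}|\le[P(\alpha)+P(\beta)]/2$,

$$
|I_\gamma|\le\sum_{x,\alpha,\beta}P(\alpha)\,|(h_x)_{\alpha\beta}|\,|p_\gamma(\alpha)-p_\gamma(\beta)|. \tag{S18}
$$

Let $N_x$ count the particles in the dimers meeting $W_x$. Then $\sum_\beta|(h_x)_{\alpha\beta}|\le C[\rho+N_x(\alpha)^2/\rho]$.

For $x\in B$, a nonzero matrix element of $h_x$ changes $M_{B'}$ only for $B'\subset\widehat B$, and by at most $C/(\rho L^d)$. Couple the labels for $\alpha$ and $\beta$ so that they agree outside $\widehat B$. Inside $\widehat B$ they can be made to disagree with probability at most $C/(\eta\rho L^d)$, independently of the outside labels.

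Write $\gamma\sim B$ if $\gamma$ comes within block distance three of $B$. Only these contours can be affected. Correctness changes only within distance two of $B$, so the union of these contours is unchanged beyond distance three. Their total size thus changes by at most $7^d$, and

$$
\sum_\gamma|\gamma|\,|p_\gamma(\alpha)-p_\gamma(\beta)|
\le\frac C{\eta\rho L^d}\Big[1+\sum_{\gamma\sim B}|\gamma|\,p_\gamma(\alpha)\Big].
$$

With $y_B=L^{-d}\sum_{x\in B}(1+N_x^2/\rho^2)$, Eq. (S18) gives

$$
\sum_\gamma|\gamma||I_\gamma|\le\frac C\eta\sum_B\Big[\omega_0(y_B)+\sum_{\gamma\sim B}|\gamma|\,\pi_\gamma\,\omega_\gamma(y_B)\Big].
$$

By Eq. (S1) and Lemmas 1 and 3,

$$
\omega_0(y_B)\le C,\qquad\sum_{B:\,\gamma\sim B}\omega_\gamma(y_B)\le CL^{-d}[F(\omega_\gamma)-F_0].
$$

For the entropy term, use $S_2(\pi)\le b\pi+e^{-b}$. At most $C_\eta^n$ contours of size $n$ contain a given block. Taking $b$ to be a sufficiently large multiple of $|\gamma|$ gives

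$$
\sum_\gamma|\gamma|S_2(\pi_\gamma)\le C_\eta\sum_\gamma|\gamma|^2\pi_\gamma+\mathcal N.
$$

Now multiply Eq. (S17) by $|\gamma|$ and sum. By Lemma 3, the finite quantity $\Sigma=\sum_\gamma|\gamma|\pi_\gamma[F(\omega_\gamma)-F_0]$ satisfies $\Sigma\le C_\eta(\mathcal N+L^{-d}\Sigma)$. For large $\rho$ we can absorb the last term. Lemma 3 then gives

$$
\frac1{\mathcal N}\sum_\gamma|\gamma|^2\pi_\gamma\le C_\eta L^{-d}=o(1). \tag{S19}
$$

**From sparse contours to a common sign.** For each contour, let $\mathcal D_\gamma$ be a largest nearest-neighbor component of its complement. By the isoperimetric inequality in a cube, at most $C|\gamma|^{d/(d-1)}\le C|\gamma|^2$ blocks lie outside $\mathcal D_\gamma$.

In any label configuration, the blocks of $\bigcap_\gamma\mathcal D_\gamma$ are correct and have a common sign $v$. To see this, join two of them by a nearest-neighbor path. The sign can change only across a contour. The changes across a given $\gamma$ telescope to $v_\gamma({\rm end})-v_\gamma({\rm start})=0$.

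Each of these blocks has $vM_B\ge1-C\eta$. By Eq. (S19), the other blocks form an expected fraction $o(1)$ of the total. Since $\omega_0(M_B^2)\le C\omega_0(y_B)\le C$, Cauchy–Schwarz gives

$$
\omega_0(|M_{\rm s}|)\ge1-C\eta-o(1).
$$

Finally, Eqs. (S5), (S7), (S8) and Lemma 1 give

$$
\omega_0(M_{\rm s}^2+M_{\rm c}^2)=\tfrac12\sum_\sigma\omega_0(J_\sigma^2)\le\tfrac12\sum_\sigma\mathbb EJ_\sigma(z)^2\le1+o(1).
$$

Hence $\omega_0(M_{\rm c}^2)\le C\eta+o(1)$. Taking $\eta$ small and then $\rho$ large proves Theorem 2. ∎

## S-5. Valley polarization in a weak field

Apply the two-outcome measurement of Sec. S-4 to $\omega_0$, with $p$ equal to $\frac12+M_{\rm s}/(2\delta)$ clipped to $[0,1]$. Complex conjugate the second outcome, which reverses all currents. Call the mixture of the two outcomes $\tilde\omega$. Equation (S18), the entropy estimate preceding it, and Theorem 2 give

$$
F(\tilde\omega)\le F_0+C/\delta,\qquad\tilde\omega(M_{\rm s})=\omega_0((2p-1)M_{\rm s})\ge1-2\delta.
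$$

The periodic Hamiltonian is $H_\Lambda+H'$, where $H'\ge0$ consists of the windows that wrap around the cube. By Eq. (S1) and Lemma 1 for the boundary blocks, $\tilde\omega(H')/|\Lambda|\to0$ as $\Lambda$ grows. The same holds for the currents on wrapping bonds.

Put $m=\frac12\sum_x(j_{x\uparrow}-j_{x\downarrow})$. By Eqs. (S5), (S7) and Lemma 1, the averages over all interior bonds and over dimers differ by $o(1)$ in $\tilde\omega$. Use $\tilde\omega$ as a trial state for the periodic problem. For large $\Lambda$, its equilibrium state $\omega_\lambda$ satisfies

$$
F(\omega_\lambda)-F_0+\omega_\lambda(H')\le\lambda\left[\omega_\lambda(m)-(1-3\delta)|\Lambda|\right]. \tag{S20}
$$

The left side is nonnegative, so $\omega_\lambda(m)\ge(1-3\delta)|\Lambda|$.

We also have $m\le C|\Lambda|+CH_\Lambda/\rho$. Inserting this in Eq. (S20) and using Lemma 1 gives $\omega_\lambda(H_\Lambda+H')\le C|\Lambda|\ln\rho$. The densities are therefore $\rho[r_\sigma+o(1)]$, and the kinetic energy per atom is $O(\ln\rho/\rho)$. All but a fraction $o(1)$ of the atoms lie within $\delta$ of $\pm K$.

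Finally,

$$
\sum_xj_{x\sigma}=\sum_k\frac{n_\sigma(k)}{\rho r_\sigma}\,\frac{\sin k_1}{\sin K_1}.
$$

The lower bound on $\omega_\lambda(m)$ then leaves at most a fraction $C\delta$ of the $\uparrow$ atoms near $-K$, and at most the same fraction of the $\downarrow$ atoms near $K$. Rescaling $\delta$ proves the Corollary. ∎
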